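\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Cyclic colouring of plane graphs by splitting the faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cyclic colouring of a plane graph, vertices on a common face receive
different colours. We prove that every $2$-connected subcubic plane graph
with a perfect matching has a vertex bipartition that is balanced on all
faces simultaneously. As a consequence, such a graph is cyclically $8$-,
$12$- or $18$-colourable if its faces have size at most $6$, $8$ or $12$,
respectively. The first bound proves the Plummer--Toft Conjecture for cubic
graphs of maximum face size $6$. The other two are the bounds of the Cyclic
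Colouring Conjecture, and they are attained. A second way of splitting the
faces gives the Cyclic Colouring Conjecture for maximum face size $8$, $10$
and $12$ in a class of graphs with no restriction on the degrees. These are
partial results: we do not settle either conjecture for all plane graphs of
any given maximum face size.
\end{abstract}

\section{Introduction}\label{sec:int}

Plane graphs are finite and loopless, and may have parallel edges. We write
$V(f)$ for the set of vertices incident with a face $f$. The \emph{size} of
$f$ is $|f|=|V(f)|$, and $\Delta^*$ is the largest size of a face. A
\emph{cyclic colouring} is a vertex colouring that is injective on $V(f)$
for every face $f$. The least number of colours in a cyclic colouring of $G$
is denoted by $\chi_c(G)$.

This notion goes back to Ore and Plummer~\cite{OP}. Its central problem is
the Cyclic Colouring Conjecture.

\begin{conjecture}[Borodin~\cite{B84}]\label{conj:ccc}
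Every plane graph with $\Delta^*\ge3$ is cyclically
$\lfloor 3\Delta^*/2\rfloor$-colourable.
\end{conjecture}

The bound cannot be lowered. For $a\ge2$, let $P_a$ consist of two triangles
joined by three disjoint paths, each with $a$ vertices including its ends.
Then $\Delta^*=2a$, and any two of the $3a$ vertices lie on a common face.
For $3$-connected graphs, far fewer colours are expected to suffice.

\begin{conjecture}[Plummer and Toft~\cite{PT}]\label{conj:pt}
Every $3$-connected plane graph is cyclically $(\Delta^*+2)$-colourable.
\end{conjecture}

Let $f_c(x)$ be the largest value of $\chi_c$ over plane graphs with
$\Delta^*\le x$. We shall use three exact values:
\begin{equation}\label{eq:base}
f_c(3)=4,\qquad f_c(4)=6,\qquad f_c(6)=9.
\end{equation}
The first is the Four Colour Theorem~\cite{AH}. The second is due to
Borodin~\cite{B84,B95}, and the third to Hebdige and Kr\'al'~\cite{HK}.
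Among the other small values, $f_c(5)\le8$ is proved in~\cite{BSZ}. Havet,
Sereni and \v{S}krekovski~\cite{HSS} obtained $f_c(7)\le11$ from their
theorem on $3$-facial colourings, and Zl\'amalov\'a obtained $f_c(8)\le13$
(see~\cite[Table~1]{HK}). Sanders and Zhao~\cite{SZ} proved that
$f_c(x)\le\lceil5x/3\rceil$, and Amini, Esperet and van den
Heuvel~\cite{AEH} proved that $f_c(x)=(3/2+o(1))x$. Jendrol' and
Sot\'ak~\cite{JS} reduced Conjecture~\ref{conj:ccc} to subdivisions of
$3$-connected graphs and verified it for several families of these.

Conjecture~\ref{conj:pt} holds for $\Delta^*\le4$ by~\eqref{eq:base}, and
for $\Delta^*\ge16$ (see~\cite{DHHKN}). Every $3$-connected plane graph is
cyclically $(\Delta^*+5)$-colourable~\cite{EH}. For $3$-connected graphs
with $\Delta^*=6$ and $\Delta^*=8$, the bounds listed in~\cite{JS} are $9$
and $13$.

The small cases above were obtained one at a time. Here we show that, in two
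classes of graphs, larger faces can be handled by combining the
values~\eqref{eq:base}. The first class consists of \emph{subcubic} graphs,
that is, graphs of maximum degree at most three. It contains the extremal
graphs $P_a$.

\begin{theorem}\label{theo:cubic}
Let $a\ge3$, and let $G$ be a $2$-connected subcubic plane graph with
$\Delta^*\le2a$.
\begin{enumerate}
\item If $G$ has a perfect matching, then $\chi_c(G)\le2f_c(a)$.
\item In any case, $\chi_c(G)\le2f_c(a)+1$.
\end{enumerate}
\end{theorem}

By Petersen's theorem~\cite{P}, every bridgeless cubic multigraph has a
perfect matching. Thus~\eqref{eq:base} gives the following.

\begin{corollary}\label{cor}
Let $G$ be a $2$-connected subcubic plane graph with a perfect matching; for
instance, let $G$ be $2$-connected and cubic.
\begin{enumerate}
\item If $\Delta^*\le6$, then $\chi_c(G)\le8$.
\item If $\Delta^*\le8$, then $\chi_c(G)\le12$.
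\item If $\Delta^*\le12$, then $\chi_c(G)\le18$.
\end{enumerate}
\end{corollary}

Item~(i) is Conjecture~\ref{conj:pt} for cubic graphs with $\Delta^*=6$,
which include the fullerenes. Items~(ii) and~(iii) are the bounds of
Conjecture~\ref{conj:ccc}. They are attained by $P_4$ and $P_6$, both of
which have a perfect matching. The graph $P_3$ needs $9=2f_c(3)+1$ colours.
So for $a=3$, the matching hypothesis cannot be dropped from
Theorem~\ref{theo:cubic}(i), and Theorem~\ref{theo:cubic}(ii) is tight.

In the second class the degrees are arbitrary. Call a simple $3$-connected
plane graph a \emph{Helly polyhedron} if any three faces that pairwise share
a vertex have a common vertex. Cyclically $4$-edge-connected cubic plane
graphs are examples.

\begin{theorem}\label{theo:helly}
Let $D\in\{8,10,12\}$, and let $G$ be a subdivision of a Helly polyhedron.
Suppose that every face of $G$ has size at most $D$ and is incident with at
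most $D-8$ vertices of degree two. Then $\chi_c(G)\le3D/2$.
\end{theorem}

Our aim was Conjecture~\ref{conj:ccc} for $\Delta^*=8$ and $\Delta^*=12$
with no further hypothesis, and we have not reached it. In particular,
Theorems~\ref{theo:cubic} and~\ref{theo:helly} do not improve any value of
$f_c$.

Both proofs divide the vertices into two classes and colour each class with
its own palette. Separate palettes are a familiar device; see
Thomassen~\cite{T} and Jendrol' and Sot\'ak~\cite{JS}. Treating vertices as
edges of a multigraph on the faces is also standard~\cite{ABB,AEH,JS}. What
we add are two constructions of a partition that wastes no room on any
largest face. Section~\ref{sec:prop} contains the general tools.
Theorem~\ref{theo:cubic} is proved in Section~\ref{sec:cubic}, and
Theorem~\ref{theo:helly} in Section~\ref{sec:helly}.

\section{Properties of splittings}\label{sec:prop}

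A vertex of degree $d$ is a \emph{$d$-vertex}. An \emph{$(a,b)$-splitting}
of a plane graph is a partition $(A,B)$ of its vertices such that every face
is incident with at most $a$ vertices of $A$ and at most $b$ vertices of
$B$. In a $2$-connected plane graph every face is bounded by a cycle, and a
$d$-vertex lies on exactly $d$ faces.

\begin{lemma}\label{lem:class}
Let $G$ be a $2$-connected plane graph, let $a\ge3$, and let
$A\subseteq V(G)$ satisfy $|A\cap V(f)|\le a$ for every face $f$. Then $A$
can be coloured with $f_c(a)$ colours so that vertices of $A$ on a common
face of $G$ receive different colours. In particular, if $a,b\ge3$ and $G$
has an $(a,b)$-splitting, then $\chi_c(G)\le f_c(a)+f_c(b)$.
\end{lemma}

\begin{proof}
We build a plane graph $H$ with vertex set $A$. If a face $f$ of $G$ has
exactly two vertices in $A$, join them by an edge drawn inside $f$. If it
has at least three, draw inside $f$ a cycle through them, in their cyclic
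order on $f$. This cycle bounds a face of $H$ contained in $f$, which we
call \emph{special}. Then, for as long as possible, join two non-adjacent
vertices by an edge drawn in a face that is not special.

At the end, the vertices of each non-special face are pairwise adjacent.
There are at most three of them, for otherwise a new vertex placed in that
face would give a plane drawing of $K_5$. Hence every face of $H$ has size
at most $a$. A cyclic colouring of $H$ with $f_c(a)$ colours has the
required property. For the last assertion, colour $A$ and $B$ with disjoint
palettes.
\end{proof}

We need the following theorem on hypergraphs, in which the same set may
occur several times as a hyperedge.

\begin{lemma}[Lov\'asz~\cite{L}]\label{lem:lovasz}
Suppose that, for every $j\ge1$, any $j$ hyperedges of a hypergraph together
contain at least $j+1$ vertices. Then one can choose a pair of vertices in
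each hyperedge so that the chosen pairs are distinct and form the edge set
of a forest.
\end{lemma}

For a set $X$ of faces, put $V(X)=\bigcup_{f\in X}V(f)$. The \emph{overlap}
of $X$ is
\[
\omega(X)=\sum_{f\in X}|f|-|V(X)|=\sum_{v\in V(X)}\bigl(d_X(v)-1\bigr),
\]
where $d_X(v)$ is the number of faces of $X$ incident with $v$. The next
lemma produces a splitting from a bound on the overlaps. The exchange step
in its proof is of the kind used for detachments of graphs~\cite{NW}.

\begin{lemma}\label{lem:forest}
Let $G$ be a plane graph and let $a\ge1$. Suppose that
$\omega(X)\le a|X|-1$ for every non-empty set $X$ of faces. Then there is a
set $A\subseteq V(G)$ such that every face $f$ satisfies
\[
\min\{a,\,|f|-a\}\le|A\cap V(f)|\le a .
\]
\end{lemma}

\begin{proof}
The conclusion is automatic for faces of size at most $a$, so we consider
only the larger faces. Form a hypergraph with $|f|-a$ copies of $V(f)$ for
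each such face $f$. For every non-empty set $X$ of these faces,
\[
\sum_{f\in X}(|f|-a)=\omega(X)+|V(X)|-a|X|\le|V(X)|-1 .
\]
By Lemma~\ref{lem:lovasz}, there is a forest $F$ on $V(G)$ whose edges are
partitioned into sets $E_f$, where $E_f$ consists of $|f|-a$ edges with both
ends in $V(f)$. The edges of $F$ need not be edges of $G$.

The forest $(V(f),E_f)$ has exactly $a$ components, which we call the
\emph{pieces} of $f$. A piece is \emph{trivial} if it has one vertex. Choose
$F$ and the sets $E_f$ so that the total number of non-trivial pieces is as
large as possible.

We claim that no face $f$ has both a trivial piece $\{z\}$ and a piece $P$
with at least three vertices. Suppose otherwise. The vertices of $P$ lie in
distinct components of $F-E(P)$. So some $x\in V(P)$ is not in the component
of $F-E(P)$ that contains $z$. Replace the edges of $P$ by the edge $xz$
together with a spanning tree on $V(P)\setminus\{x\}$. The result is again a
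forest, $|E_f|$ is unchanged, and $f$ has one more non-trivial piece. This
contradiction proves the claim.

Hence either all $a$ pieces of $f$ are non-trivial, or each non-trivial
piece of $f$ is a single edge and there are $|f|-a$ of them. It therefore
suffices to find a set $A$ that contains exactly one vertex of every
non-trivial piece. Indeed, such a set meets $V(f)$ in at least
$\min\{a,|f|-a\}$ vertices, and in at most one vertex from each of the $a$
pieces.

Root each component of $F$, and place all roots outside $A$. The non-trivial
pieces are edge-disjoint subtrees that together contain all edges of $F$.
Call the vertex of a piece nearest to the root its \emph{top}. Every vertex
other than a root is a non-top vertex of exactly one piece, namely the piece
containing the edge to its parent.

Process the non-trivial pieces in order of increasing depth of their tops.
When a piece is reached, its top has been decided and its other vertices
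have not. If the top is in $A$, place the other vertices outside $A$.
Otherwise, place exactly one of them in $A$ and the rest outside. This
yields the required set.
\end{proof}

\section{Proof of Theorem~\ref{theo:cubic}}\label{sec:cubic}

Let $G$ be a $2$-connected subcubic plane graph. A \emph{couple} is a pair
of distinct vertices together with a path between them whose inner vertices,
if any, are $2$-vertices. The two faces along this path are the \emph{sides}
of the couple, and each side contains both of its vertices. A $3$-vertex of
a couple lies on exactly one further face, its \emph{end face}. A set of
couples \emph{covers} the vertices of its pairs, but not the inner vertices
of the paths. Two couples are \emph{disjoint} if their pairs are.

The point of a couple is that, once its two vertices are put in different
classes, they cancel on both sides. The couple then affects at most two
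faces, so it behaves like an edge of a graph.

\begin{lemma}\label{lem:balance}
Let $\mathcal P$ be a set of pairwise disjoint couples that covers every
$3$-vertex of $G$. Then $V(G)$ has a partition into sets $A$, $B$ and $I$
such that
\begin{enumerate}
\item no vertex of $I$ is covered by $\mathcal P$, and no two vertices of
$I$ lie on a common face; and
\item $|A\cap V(f)|$ and $|B\cap V(f)|$ differ by at most one, for every
face $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define an auxiliary multigraph $\Gamma$, with loops allowed, and use it
to give signs to the vertices of $G$.

\paragraph{The multigraph.}
The nodes of $\Gamma$ are the faces of $G$, together with one new node for
each covered $2$-vertex. For a covered vertex $u$, let $t(u)$ be its end
face if $u$ is a $3$-vertex, and its new node if $u$ is a $2$-vertex. There
are two kinds of edges, and every half-edge is labelled by a vertex of $G$.
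\begin{itemize}
\item A couple $\{u,v\}\in\mathcal P$ gives a \emph{couple edge} joining
$t(u)$ and $t(v)$. Its half at $t(u)$ is labelled $u$, and its half at
$t(v)$ is labelled $v$.
\item An uncovered vertex $w$ has degree two. It gives a \emph{single edge}
joining the two faces that contain $w$. Both halves are labelled $w$.
\end{itemize}
For every face $f$, the set $V(f)$ is the disjoint union of the couples that
have $f$ as a side and the labels of the half-edges at $f$. No label occurs
twice at $f$.

\paragraph{The set $I$.}
Consider each component of $\Gamma$ in which all degrees are even and which
contains a single edge. Delete one single edge from it, and put the
corresponding vertex in $I$. Two vertices of $I$ come from different
components, so they lie on no common face. This proves~(i).

Let $\Gamma'$ be the remaining multigraph. A component with all degrees even
has no bridge, and a single edge is not a loop. So each modified component
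stays connected and now has two nodes of odd degree. Thus every component of
$\Gamma'$ either has a node of odd degree or has only couple edges.

\paragraph{The signs.}
By Euler's theorem, the edges of a component with nodes of odd degree can be
partitioned into open trails, in such a way that each node of odd degree is
an end of exactly one trail and no other node is an end. The edges of any
other component form one closed trail. Walk along each trail and give signs
to its half-edges according to the following rules:
\begin{itemize}
\item the two halves of a couple edge get opposite signs;
\item the two halves of a single edge get the same sign;
\item the two half-edges used at a passage through a node get opposite
signs.
\end{itemize}
On an open trail, the sign of the first half-edge determines all the others,
and no conflict arises. A closed trail has only couple edges, so the signs
simply alternate along its even number of half-edges.

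Every vertex of $V(G)\setminus I$ now has a well-defined sign. Let $A$ be
the set of positive vertices and $B$ the set of negative ones. Fix a face
$f$. Each couple that has $f$ as a side contributes one vertex to $A$ and
one to $B$. Hence $|A\cap V(f)|-|B\cap V(f)|$ is the sum of the signs of the
half-edges of $\Gamma'$ at $f$. These signs cancel in pairs, except for at
most one at the end of an open trail. This proves~(ii).
\end{proof}

Now suppose that $\Delta^*\le2a$. For a partition as in
Lemma~\ref{lem:balance}, each face has at most $a$ vertices in $A$ and at
most $a$ vertices in $B$. By Lemma~\ref{lem:class}, the set $A\cup B$ can be
coloured with $2f_c(a)$ colours so that vertices on a common face receive
different colours.

\paragraph{$G$ has a perfect matching.}
Let $\mathcal P$ consist of the edges of the matching. Every vertex is
covered, so $I=\emptyset$ and $\chi_c(G)\le2f_c(a)$.

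\paragraph{$G$ is arbitrary.}
If $G$ is a cycle, let $\mathcal P=\emptyset$. Otherwise, suppressing the
$2$-vertices of $G$ gives a bridgeless cubic multigraph, which has a perfect
matching by Petersen's theorem. The edges of this matching correspond to
disjoint couples of $G$ that cover all $3$-vertices; let $\mathcal P$ be the
set of these couples. One further colour suffices for all of $I$. Hence
$\chi_c(G)\le2f_c(a)+1$. \qed

\paragraph{Remark.}
Balanced partitions need not exist once $4$-vertices are allowed. Take the
triangular bipyramid and double the six edges at its two apices. The result
is a $6$-regular plane multigraph with $5$ vertices and $15$ edges. Take its
medial graph, and delete one edge from each face of size two. This graph has
five faces of size $6$, its other faces are triangles, and each of its
vertices lies on exactly two of the faces of size $6$. A $(3,3)$-splitting
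$(A,B)$ would therefore give $2|A|=15$.

\section{Proof of Theorem~\ref{theo:helly}}\label{sec:helly}

We first bound the overlaps in a Helly polyhedron. Recall that two faces of
a simple $3$-connected plane graph share at most two vertices, and that if
they share two, then they share the edge joining them.

\begin{lemma}\label{lem:overlap}
In a Helly polyhedron $R$, every non-empty set $X$ of faces satisfies
$\omega(X)\le4|X|-1$.
\end{lemma}

\begin{proof}
Place a node inside each face of $X$. We draw edges between these nodes as
follows. Let $v$ be a vertex of $R$ with $d=d_X(v)\ge2$. If $d=2$, join the
two corresponding nodes by an edge through $v$. If $d\ge3$, draw a cycle
closely around $v$ through the $d$ corresponding nodes, in their order at
$v$, and triangulate its interior with $d-3$ diagonals. Call the $d-2$
resulting triangles \emph{filled}. In both cases, $2d-3$ edges and $d-2$
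filled triangles are drawn at $v$. The drawings made at different vertices
can be chosen not to cross.

Suppose that two faces of $X$ share two vertices $x$ and $y$. They then
share the edge $xy$ and are consecutive around both $x$ and $y$. So their
nodes are joined both at $x$ and at $y$, and these two parallel edges bound
an empty digon. Merge the two edges of each such digon. We obtain a simple
plane graph $\Gamma$ with vertex set $X$, in which every edge was drawn at
one or two vertices of $R$.

Let $e$ be the number of edges of $\Gamma$, and $t$ the number of filled
triangles. Summing over the vertices $v$ with $d_X(v)\ge2$ gives
\begin{equation}\label{eq:overlap}
\omega(X)=\sum_v\bigl(2d_X(v)-3\bigr)-\sum_v\bigl(d_X(v)-2\bigr)\le2e-t .
\end{equation}

Faces in different components of $\Gamma$ share no vertex, so the overlap is
additive over the components. We may therefore assume that $\Gamma$ is
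connected. If $|X|\le4$, then $\omega(X)\le2e\le|X|(|X|-1)\le4|X|-1$. So
assume that $|X|\ge5$.

We claim that every triangle $fgh$ of $\Gamma$ bounds a filled triangle. The
faces $f$, $g$ and $h$ pairwise share a vertex, so they have a common vertex
$c$. Suppose that the edge $fg$ was drawn at a vertex $x\ne c$. Then $f$ and
$g$ share both $x$ and $c$, so $fg$ was also drawn at $c$. Thus $fg$ was
drawn at $c$ in any case, and the same holds for $gh$ and $hf$. A triangle
formed by the edges of a triangulated polygon is one of the triangles of the
triangulation. This proves the claim.

Since $\Gamma$ is connected and has at least five nodes, no triangle bounds
a face on both of its sides. Hence every face of $\Gamma$ other than a
filled triangle has a boundary walk of length at least four. Let $s$ be the
number of such faces. Then $2e\ge3t+4s$, while Euler's formula gives
$t+s=e-|X|+2$. Therefore
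\[
4e-4|X|+8=4t+4s\le2e+t ,
\]
that is, $2e-t\le4|X|-8$. Together with~\eqref{eq:overlap}, this completes
the proof.
\end{proof}

Let $G$ be as in Theorem~\ref{theo:helly}, and let $R$ be the Helly
polyhedron of which it is a subdivision. We identify the faces of $G$ with
those of $R$. For a face $f$, let $r(f)$ be its size in $R$, and let $d(f)$
be the number of $2$-vertices of $G$ on it. Its size in $G$ is
$|f|=r(f)+d(f)\le D$, and $d(f)\le D-8$.

\paragraph{$D=8$ or $D=10$.}
By Lemma~\ref{lem:overlap}, we can apply Lemma~\ref{lem:forest} to $R$ with
$a=4$. We obtain a set $A\subseteq V(R)$ such that every face $f$ has at
most $4$, and at least $\min\{4,r(f)-4\}$, vertices in $A$. Put
$B=V(G)\setminus A$. Then
\[
|B\cap V(f)|\le\max\{|f|-4,\ d(f)+4\}\le D-4 .
\]
So $(A,B)$ is a $(4,D-4)$-splitting of $G$. By Lemma~\ref{lem:class}
and~\eqref{eq:base}, we have $\chi_c(G)\le6+6=12$ if $D=8$, and
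$\chi_c(G)\le6+9=15$ if $D=10$.

\paragraph{$D=12$.}
Let $X$ be a non-empty set of faces. Its overlap in $G$ equals its overlap
in $R$ plus the number of $2$-vertices that lie on two faces of $X$. Each
face has at most four $2$-vertices, so this number is at most $2|X|$. By
Lemma~\ref{lem:overlap}, the overlap of $X$ in $G$ is at most $6|X|-1$.

We can thus apply Lemma~\ref{lem:forest} to $G$ with $a=6$. Since
$|f|\le12$, the resulting set $A$ satisfies $|f|-6\le|A\cap V(f)|\le6$ for
every face $f$. Hence $(A,V(G)\setminus A)$ is a $(6,6)$-splitting of $G$.
By Lemma~\ref{lem:class} and~\eqref{eq:base}, we have
$\chi_c(G)\le9+9=18$. \qed

\end{document}
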